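\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Rate-induced tipping and comparison]
{Characterizing rate-induced tipping\\ via the scalar comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuehn and Longo described rate-induced tipping in asymptotically autonomous scalar equations as a collision of a pullback attracting with a pullback repelling solution, and gave a Melnikov-like test for it on finite time intervals. We give short, self-contained proofs of both theorems from the scalar comparison principle. The two finite-time test functions turn out to enclose, monotonically, the signed distance between the pullback solutions, and the test follows by reading off signs. The printed statements need correction in three places, and we show by examples that none of the corrections can be omitted.
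\end{abstract}
\maketitle

\section{Introduction}

A system may lose track of a stable state because a parameter moves too fast, although the state itself never bifurcates. This is known as rate-induced tipping~\cite{AWVC}. In the framework of Ashwin et al.~\cite{APW} one studies
\begin{equation}\label{eq:main}
\dot x=f\big(x,\Lambda(rt)\big),\qquad r>0,
\end{equation}
where $\Lambda(t)\to\lambda_\pm$ as $t\to\pm\infty$. A stable hyperbolic equilibrium of the past limit-problem emits a unique solution $x^r_-$, and the question is how the fate of this solution depends on the rate $r$. Tipping has been related to connecting orbits in any dimension, for exponentially decaying inputs~\cite{WXA}, and to a non-autonomous saddle-node bifurcation for quadratic and concave scalar equations~\cite{LNOR,LNO1,LNO2}.
\par\smallskip

For general scalar equations, Kuehn and Longo~\cite{KL} obtained two results (we use the numbering of the arXiv version). Their Theorem~3.6 says that tipping occurs when $x^r_-$ loses uniform asymptotic stability and merges with a pullback repelling solution $x^r_+$. Their main result, Theorem~4.7, detects this event through two functions $D_{in}$ and $D_{out}$, computed on a finite interval $[-\tau,\tau]$ from truncated asymptotic series. The proofs draw on non-compact normally hyperbolic manifolds, persistence of hyperbolic solutions, Artstein's theorem on limiting equations, stability under persistent perturbations, and error bounds for the series.
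\par\smallskip

We prove both theorems without these tools. Only continuous dependence, the implicit function theorem and the comparison principle are used. The argument consists of three observations.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item The solution $x^r_-$ is the intersection of nested intervals. This gives its existence, its pullback attractivity and its continuity in $r$ at once.
\item At late times, a level which is not an equilibrium of the future limit-problem can be crossed in one direction only. Hence ending above or below it is an open condition on $r$, which yields the collision theorem (Theorem~\ref{thm:collision}).
\item With $\Delta(r)=x^r_-(0)-x^r_+(0)$, one has $D_{in}\nearrow\Delta$ and $D_{out}\searrow\Delta$ for large $\tau$. This yields the finite-time test (Theorem~\ref{thm:melnikov}).
\end{itemize}

Taken literally, the statements in~\cite{KL} fail in three places, so what we prove differs from them as follows. First, Theorem~3.6 needs the tacit assumption that $x^r_-$ does not escape to infinity at the critical rate; we prove it under a condition that is necessary as well as sufficient. Second, ``for all $\tau>0$'' in Theorem~4.7(d) must be replaced by ``for all $\tau\ge\tau_0$''. Third, the collision in Theorem~4.7(a) need not be the first loss of tracking; we say exactly when it is. There is a counterexample to the literal statement in each case. We also spell out two hypotheses, on the series and on the offset $\ep$, which~\cite{KL} uses implicitly.
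\par\smallskip

The ingredients are classical. Lemma~\ref{lem:limit} is a scalar form of a theorem of Markus~\cite{Markus}. The solution $x^r_-$ and tracking at small rates are due to~\cite{APW}, and monotone pullback limits are standard for order-preserving systems~\cite{Chueshov}. Trapping regions and lower solutions serve as tracking criteria in~\cite{APW,KJ,LNO2}. In particular, \cite{LNO2} uses a barrier between attractor and repeller, and classifies concave equations by the order of the two pullback solutions. Critical rates are located on basin boundaries in~\cite{APW,WXA}. The functions $D_{in}$, $D_{out}$ and the test itself are from~\cite{KL}. Our contribution is the short route to the two theorems, together with the corrections.
\par\smallskip

Section~\ref{sec:background} constructs the pullback solutions. Section~\ref{sec:collision} proves the collision theorem and Section~\ref{sec:melnikov} the finite-time test. The examples are in Section~\ref{sec:examples} and play no part in the proofs.

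\section{Background: comparison and pullback solutions}\label{sec:background}

In this section $f\in\mathcal C^1(\R^2,\R)$ is bounded, $\Lambda$ is continuous with finite limits $\lambda_\pm$, and all zeros of $f_\pm:=f(\cdot,\lambda_\pm)$ are hyperbolic, hence isolated. The solution $x^r(t,s,x_0)$ of~\eqref{eq:main} with value $x_0$ at time $s$ is then globally defined, continuous in $(r,t,s,x_0)$, and strictly increasing in $x_0$. The \emph{time reversal} $t\mapsto-t$ preserves these hypotheses. It exchanges past with future and stable with unstable zeros.

A $\mathcal C^1$ function $w$ is a \emph{lower solution} on an interval $I$ if $\dot w(t)<f(w(t),\Lambda(rt))$ on $I$. For any solution $x$, the function $x-w$ then has positive derivative at each of its zeros in $I$. This is the \emph{comparison principle}:
\[
x(s)\ge w(s)\ \Longrightarrow\ x(t)>w(t)\qquad\text{for } s<t \text{ in } I.
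\]
\emph{Upper solutions} are defined by the opposite inequality, and solutions below them stay below. If $f_+(c)>0$ (resp.\ $<0$), there is $T>0$, independent of $r$, such that the constant $c$ is a lower (resp.\ upper) solution on $[T/r,\infty)$. The same holds for $f_-$ on $(-\infty,-T/r]$.

\begin{lem}\label{lem:limit}
Every solution of~\eqref{eq:main} has limits in $[-\infty,\infty]$ as $t\to\pm\infty$. A finite limit is a zero of $f_\pm$.
\end{lem}
\begin{proof}
By time reversal it suffices to consider $t\to\infty$. If $\liminf x<\limsup x$, choose $c$ between them with $f_+(c)\ne0$. Then $x$ crosses $c$ in both directions at arbitrarily late times, against the comparison principle. If $x\to\ell\in\R$, then $\dot x\to f_+(\ell)$, so $f_+(\ell)=0$.
\end{proof}

\begin{prop}\label{prop:pullback}
Let $e$ be a stable zero of $f_-$. For each $r>0$, exactly one solution $x^r_-$ of~\eqref{eq:main} tends to $e$ as $t\to-\infty$. The convergence is uniform for $r$ bounded away from $0$, and $r\mapsto x^r_-(t)$ is continuous. If $c_1<e<c_2$ and $f_-$ has no other zero in $[c_1,c_2]$, then for every $t$
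\begin{equation}\label{eq:pullback}
\lim_{s\to-\infty}x^r(t,s,x_0)=x^r_-(t)\quad\text{uniformly for }x_0\in[c_1,c_2].
\end{equation}
\end{prop}
\begin{proof}
The difference $v$ of two solutions tending to $e$ satisfies $\dot v=m(t)v$, where $m(t)\to f_-'(e)<0$ as $t\to-\infty$. Since $v$ is bounded in the past, $v\equiv0$. This proves uniqueness.

Choose $T>0$ such that $c_1$ is a lower and $c_2$ an upper solution on $(-\infty,-T/r]$. For fixed $t$, the compact intervals $x^r(t,s,[c_1,c_2])$, $s\le-T/r$, are then nested and shrink as $s\to-\infty$. Their intersection is non-empty and consists of the values at $t$ of the solutions that lie in $[c_1,c_2]$ for all times $s\le-T/r$. By Lemma~\ref{lem:limit} such solutions tend to $e$, so there is just one. This gives $x^r_-$ and~\eqref{eq:pullback}. The convergence to $e$ is uniform because $[c_1,c_2]$ can be taken arbitrarily small.

Finally, for $r$ near $r_0$ and $s\le-2T/r_0$ we have $x^r(t,s,c_1)\le x^r_-(t)\le x^r(t,s,c_2)$. These bounds are continuous in $r$, and by~\eqref{eq:pullback} they can be made arbitrarily close at $r_0$. Hence $x^r_-(t)$ is continuous at $r_0$.
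\end{proof}

Property~\eqref{eq:pullback} says that $x^r_-$ is \emph{locally pullback attracting}. By time reversal, each unstable zero of $f_+$ is the limit as $t\to\infty$ of exactly one solution $x^r_+$. It has the mirrored properties and is called \emph{locally pullback repelling}.

Recall that a solution $\bar x$ is \emph{uniformly asymptotically stable} if it is stable uniformly in the initial time $s$, and there is $b>0$ such that $|x^r(s+t,s,x_0)-\bar x(s+t)|\to0$ as $t\to\infty$, uniformly in $s$ and in $x_0$ with $|x_0-\bar x(s)|<b$. It will not matter whether $s$ ranges over $\R$ or over a positive half-line.

\section{Setting, assumptions and the first rate-induced tipping}\label{sec:collision}

The following assumption is in force from now on.
\par\smallskip
\noindent(\textbf{H0}) The hypotheses of Section~\ref{sec:background} hold, $\Lambda\in\mathcal C^1(\R,[\lambda_-,\lambda_+])$, and $\Lambda'(t)\to0$ as $t\to\pm\infty$. There is a continuous $X^s\colon[\lambda_-,\lambda_+]\to\R$ with $f(X^s(\lambda),\lambda)=0$ and $\partial_xf(X^s(\lambda),\lambda)<0$.
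\par\smallskip
This is implied by (H0) of~\cite{KL}, which also asks that $f$ and $\Lambda$ be $\mathcal C^2$, that $\Lambda$ increase strictly, and that all equilibria be hyperbolic for all but finitely many $\lambda$. By the implicit function theorem $X^s$ is $\mathcal C^1$. Put $X^s_\pm=X^s(\lambda_\pm)$, let $x^r_-$ be the solution emitted by $X^s_-$, and set
\[
\ell(r)=\lim_{t\to\infty}x^r_-(t)\in[-\infty,\infty].
\]
Let $(\alpha,\beta)$ be the basin of $X^s_+$ for $\dot x=f_+(x)$. Thus $f_+>0$ on $(\alpha,X^s_+)$ and $f_+<0$ on $(X^s_+,\beta)$, and a finite end point is an unstable zero of $f_+$.

\begin{defn}
We say that $x^r_-$ \emph{end-point tracks} $X^s$, or that $r$ is a \emph{tracking rate}, if $\ell(r)=X^s_+$. Put $r_c=\inf\{r>0\mid\ell(r)\ne X^s_+\}\in[0,\infty]$. If $0<r_c<\infty$ and $r_c$ is not a tracking rate, the branch $X^s$ undergoes its \emph{first rate-induced tipping} at $r_c$.
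\end{defn}

As in~\cite[Theorem 3.6]{KL}, we follow one stable branch at a time.

\begin{lem}\label{lem:rates}
Under {\rm(H0)} the following statements hold.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] If $f_+(c)>0$, then $\{r\mid\ell(r)>c\}$ is open. If $f_+(c)<0$, then $\{r\mid\ell(r)<c\}$ is open.
\item[\rm(ii)] All sufficiently small $r>0$ are tracking rates.
\item[\rm(iii)] If $r$ is a tracking rate, $x^r_-$ is uniformly asymptotically stable. If $\ell(r)$ is an unstable zero of $f_+$, it is not.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $c$ be a lower solution on $[T/r,\infty)$. Since $\ell(r)\neq c$ by Lemma~\ref{lem:limit}, we have $\ell(r)>c$ if and only if $x^r_-(t)>c$ for some $t>T/r$. This is an open condition on $r$. The other case is symmetric.

(ii) Choose $\eta>0$ with $\partial_xf(x,\lambda)<0$ for $|x-X^s(\lambda)|\le\eta$. Along the curves $X^s(\Lambda(rt))-\eta$ and $X^s(\Lambda(rt))+\eta$, the field $f$ is respectively positive and negative, and is bounded away from $0$ independently of $r$. Their slopes are $O(r)$, so for small $r$ they are a lower and an upper solution on $\R$. They enclose $x^r_-$ near $-\infty$, hence always. So $\ell(r)$ is a zero of $f_+$ within $\eta$ of $X^s_+$, and equals $X^s_+$.

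(iii) If $\ell(r)=X^s_+$, there are $\eta,q,T,L>0$ such that, in the tube $|x-x^r_-(t)|\le\eta$, one has $\partial_xf(x,\Lambda(rt))\le-q$ for $|t|\ge T$ and $\partial_xf(x,\Lambda(rt))\le L$ for $|t|\le T$. As long as a solution $x$ stays in the tube, $v=x-x^r_-$ therefore satisfies
\[
|v(t)|\le Ke^{-q(t-s)}|v(s)|\quad(t\ge s),\qquad K=e^{2T(L+q)}.
\]
If $|v(s)|<\eta/K$, the solution never leaves the tube, and stability follows. If $\ell(r)$ is unstable, no other solution tends to $\ell(r)$, by the time-reversed Proposition~\ref{prop:pullback}. So $x^r_-$ attracts no other solution.
\end{proof}

We can now prove~\cite[Theorem 3.6]{KL}.

\begin{thm}\label{thm:collision}
Assume {\rm(H0)} and let
\[
r^*=\sup\{r>0\mid x^\rho_-\text{ is uniformly asymptotically stable for all }0<\rho\le r\}.
\]
Then $0<r_c\le r^*$, and $\ell(r_c)\in\{\alpha,\beta\}$ if $r_c<\infty$. Suppose that there is no escape to infinity at the critical rate, that is,
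\begin{equation}\label{eq:noescape}
r_c=\infty\quad\text{or}\quad|\ell(r_c)|<\infty.
\end{equation}
Then $r^*=r_c$, so every $r<r^*$ is a tracking rate, and the following are equivalent.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] $r^*<\infty$.
\item[\rm(ii)] The globally defined solution $x^{r^*}_-$ is not uniformly asymptotically stable and does not end-point track $X^s$; thus the first rate-induced tipping occurs at $r^*$.
\item[\rm(iii)] For some $\rho>0$, $x^\rho_-$ coincides with the pullback repelling solution $x^\rho_+$ of an unstable zero of $f_+$.
\end{itemize}
When they hold, one can take $\rho=r^*$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:rates}(ii),(iii) gives $0<r_c\le r^*$. Let $r_c<\infty$. For $\alpha<c_1<X^s_+<c_2<\beta$, the set of tracking rates is $\{\ell>c_1\}\cap\{\ell<c_2\}$. It is open by Lemma~\ref{lem:rates}(i), so it does not contain $r_c$, and $\ell(r_c)\notin(\alpha,\beta)$. If $\ell(r_c)>\beta$, take $c\in(\beta,\ell(r_c))$ with $f_+(c)>0$. The open set $\{\ell>c\}$ then contains $r_c$ but no smaller rate, which is absurd. Likewise $\ell(r_c)<\alpha$ is impossible. Hence $\ell(r_c)\in\{\alpha,\beta\}$.

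Now assume~\eqref{eq:noescape}. If $r_c=\infty$, then $r^*=\infty$ and (i)--(iii) all fail. If $r_c<\infty$, then $\ell(r_c)$ is an unstable zero of $f_+$. So $x^{r_c}_-$ is its pullback repelling solution and, by Lemma~\ref{lem:rates}(iii), is not uniformly asymptotically stable. Hence $r^*=r_c$, and (i)--(iii) all hold with $\rho=r^*$.
\end{proof}

\begin{rmk}
Condition~\eqref{eq:noescape} is necessary: tracking for all $r<r^*$ forces $r^*=r_c$, and a collision at $r^*$ makes $\ell(r^*)$ finite. So Theorem~\ref{thm:collision} covers every case in which the conclusion of~\cite[Theorem 3.6]{KL} is true. The condition is automatic if $\alpha$ and $\beta$ are finite. Escape to $\beta=\infty$ is also excluded if $f(x,\lambda)<0$ for all large $x$, uniformly for $\lambda$ near $\lambda_+$, and symmetrically for $\alpha=-\infty$.
\end{rmk}

\section{Asymptotic series and the finite-time characterization}\label{sec:melnikov}

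We add a second assumption, contained in (H1) of~\cite{KL}. The opposite order of the two branches reduces to this one by $x\mapsto-x$. Condition~\eqref{eq:noescape} is not needed in this section.
\par\smallskip
\noindent(\textbf{H1}) There are $d_0>0$ and a continuous branch $X^u\colon[\lambda_-,\lambda_+]\to\R$ of unstable hyperbolic equilibria such that $X^s-X^u>d_0$ and $f(\cdot,\lambda)$ has no zero between $X^u(\lambda)$ and $X^s(\lambda)$.
\par\smallskip
Then $X^u_+:=X^u(\lambda_+)=\alpha$. Let $x^r_+$ be its pullback repelling solution and put
\[
\Delta(r)=x^r_-(0)-x^r_+(0).
\]
This function is continuous by Proposition~\ref{prop:pullback}, and it vanishes exactly when $x^r_-=x^r_+$.

\begin{lem}\label{lem:sign}
The numbers $\Delta(r)$ and $\ell(r)-X^u_+$ have the same sign. Near a zero of $\Delta$, the tracking rates are exactly those with $\Delta(r)>0$.
\end{lem}
\begin{proof}
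Solutions do not cross, and only $x^r_+$ tends to $X^u_+$. This gives the first claim. Fix $c\in(X^s_+,\beta)$. By Lemma~\ref{lem:rates}(i), $\ell(r)<c$ near a zero of $\Delta$, and the only zero of $f_+$ in $(X^u_+,c)$ is $X^s_+$.
\end{proof}

Fix $n\ge0$. The truncated series of~\cite{KL} are
\[
S^s_n(r,t)=\sum_{i=0}^na^s_i(rt)r^i,\qquad S^u_n(r,t)=\sum_{i=0}^na^u_i(rt)r^i,
\]
where $a_0^s=X^s\circ\Lambda$, $a_0^u=X^u\circ\Lambda$, and in each case
\[
a_i=\frac1{\partial_xf}\Big(a_{i-1}'-\sum_{j=2}^i\frac{\partial_x^jf}{j!}\sum_{\substack{k_1+\dots+k_j=i\\k_l\ge1}}a_{k_1}\cdots a_{k_j}\Big),
\]
the derivatives of $f$ being taken at $(a_0,\Lambda)$. We use only the following property:
\begin{equation}\label{eq:decay}
a_1,\dots,a_n\text{ and }a_0',\dots,a_n'\text{ are continuous and tend to $0$ at }\pm\infty.
\end{equation}
For $n=0$ it follows from (H0) and (H1). For $n\ge1$ we assume that $f$ is smooth and that $\Lambda\in\mathcal C^{n+1}$ with $\Lambda',\dots,\Lambda^{(n+1)}\to0$ at $\pm\infty$. Then~\eqref{eq:decay} holds because, by induction, $a_i$ for $i\ge1$ is a polynomial without constant term in $\Lambda',\dots,\Lambda^{(i)}$, whose coefficients are smooth functions of $\Lambda$. Such regularity of $\Lambda$ is implicit in~\cite[Proposition 4.2]{KL}, whose proof asserts~\eqref{eq:decay} for every $n$; see also Remark~\ref{rmk:readings}(ii).

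Fix $\ep\in(0,d_0/2)$ such that $f_-$ has no other zero within distance $\ep$ of $X^s_-$, and $f_+$ has none within distance $\ep$ of $X^u_+$. This is the range of offsets for which pullback attraction and repulsion, as invoked in~\cite{KL}, apply. It is all of $(0,d_0/2)$ when distinct equilibria are $d_0$-separated. For $\tau\ge0$ and $r>0$ put
\begin{align*}
y_-&=x^r\big(0,-\tau,S^s_n(r,-\tau)+\ep\big),& y_+&=x^r\big(0,\tau,S^u_n(r,\tau)-\ep\big),\\
z_-&=x^r\big(0,-\tau,S^s_n(r,-\tau)-\ep\big),& z_+&=x^r\big(0,\tau,S^u_n(r,\tau)+\ep\big),
\end{align*}
and define the continuous functions $D_{out}(\tau,r)=y_--y_+$ and $D_{in}(\tau,r)=z_--z_+$.

\begin{prop}\label{prop:bracket}
In this setting the following statements hold.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] For all sufficiently small $r>0$, one has $0<D_{in}(\tau,r)<D_{out}(\tau,r)$ for every $\tau\ge0$.
\item[\rm(ii)] For every compact $J\subset(0,\infty)$ there is $\tau_0\ge0$ such that
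\begin{equation}\label{eq:bracket}
D_{in}(\tau,r)<\Delta(r)<D_{out}(\tau,r)\qquad\text{for }r\in J,\ \tau\ge\tau_0.
\end{equation}
Both bounds tend to $\Delta(r)$ as $\tau\to\infty$, and both are strictly monotone in $\tau\ge\tau_0$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Along the middle curve $h(t)=\frac12(X^s+X^u)(\Lambda(rt))$, the field $f$ has a positive lower bound independent of $r$, while $\dot h=O(r)$. So for small $r$, $h$ is a lower solution on $\R$. Since $\ep<d_0/2$, \eqref{eq:decay} also gives $S^u_n+\ep<h<S^s_n-\ep$ on $\R$ for small $r$. By comparison, $z_+<h(0)<z_-$. Moreover $y_+<z_+$ and $z_-<y_-$, since solutions do not cross.

(ii) As $t\to-\infty$, both $S^s_n(r,t)$ and $x^r_-(t)$ tend to $X^s_-$, uniformly for $r\in J$. For large $\tau$, the points $S^s_n(r,-\tau)\mp\ep$ therefore lie on either side of $x^r_-(-\tau)$, in a fixed interval $[c_1,c_2]$ to which~\eqref{eq:pullback} applies. Hence $z_-<x^r_-(0)<y_-$, and both $z_-$ and $y_-$ tend to $x^r_-(0)$. By time reversal $y_+<x^r_+(0)<z_+$, and both tend to $x^r_+(0)$. Subtracting gives~\eqref{eq:bracket} and the limits.

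For monotonicity let $w=S^s_n(r,\cdot)-\ep$. By~\eqref{eq:decay},
\[
f\big(w(t),\Lambda(rt)\big)-\dot w(t)\to f_-(X^s_--\ep)>0\qquad(t\to-\infty),
\]
uniformly for $r\in J$. After enlarging $\tau_0$, $w$ is a lower solution on $(-\infty,-\tau_0]$. A solution started on $w$ earlier thus lies above one started on $w$ later, so $z_-$ increases strictly with $\tau\ge\tau_0$. The same argument, with upper solutions or reversed time, shows that $y_+$ increases while $y_-$ and $z_+$ decrease.
\end{proof}

\begin{defn}\label{def:collide}
The solutions $x^r_-$ and $x^r_+$ \emph{collide in a rate-induced tipping} at $r^*$ if $x^{r^*}_-=x^{r^*}_+$ and there are tracking rates $r<r^*$ arbitrarily close to $r^*$. Following~\cite[Definition 4.6]{KL}, the tipping is \emph{visible} if all $r$ slightly below $r^*$ are tracking rates with $x^r_->x^r_+$, and $x^r_-<x^r_+$ for all $r$ slightly above $r^*$.
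\end{defn}

Fix any $\widetilde r>0$. Choose $\overline r\in(0,\widetilde r)$ so that Proposition~\ref{prop:bracket}(i) holds on $(0,\overline r]$, and let $\tau_0$ correspond to $J=[\overline r,\widetilde r]$. From here on $r^*$ denotes an arbitrary rate. When $D_{in}(\tau,r^*)<0$, let $\delta(\tau)>0$ be the largest number such that
\[
D_{in}(\tau,r)<0\quad\text{for all }r\in(r^*-\delta(\tau),r^*].
\]
Thus $\rho(\tau):=r^*-\delta(\tau)$ is the last zero of $D_{in}(\tau,\cdot)$ before $r^*$, and $\rho(\tau)>\overline r$. The next result is~\cite[Theorem 4.7]{KL}, with the same $r^*$ on both sides of each equivalence.

\begin{thm}\label{thm:melnikov}
Assume {\rm(H0)}, {\rm(H1)} and the above choices. Then $D_{in}(\tau,r)>0$ and $D_{out}(\tau,r)>0$ for all $0<r\le\overline r$ and $\tau\ge0$. For $r^*\in(0,\widetilde r)$ the following are equivalent.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
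\item[\rm(a)] $x^r_-$ and $x^r_+$ collide in a rate-induced tipping at $r^*$.
\item[\rm(b)] $r^*>\overline r$, and there is $\tau_{in}\ge0$ such that for $\tau>\tau_{in}$ one has $D_{in}(\tau,r^*)<0$ and $\delta(\tau)$ decreases to $0$.
\end{itemize}
For $r^*\in(0,\widetilde r)$ and $0<\delta_0\le r^*$ the following are also equivalent.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(c)] $\Delta\ge0$ on $(r^*-\delta_0,r^*)$, $x^{r^*}_-=x^{r^*}_+$, and $\Delta<0$ on $(r^*,r^*+\delta_0)$.
\item[\rm(d)] $r^*>\overline r$, and $D_{out}(\tau,r)>0$ for all $r\in(r^*-\delta_0,r^*]$ and $\tau\ge\tau_0$. For each $r\in(r^*,r^*+\delta_0)$, one has $D_{out}(\tau,r)<0$ for all large $\tau$.
\end{itemize}
If {\rm(d)} holds and $r^*$ is an isolated zero of $\Delta$, the tipping at $r^*$ is visible.
\end{thm}
\begin{proof}
The first claim is Proposition~\ref{prop:bracket}(i). With~\eqref{eq:bracket} it gives $\Delta>0$ on $(0,\overline r]$, so every zero of $\Delta$ exceeds $\overline r$.

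(a) $\Rightarrow$ (b). For $\tau\ge\tau_0$ we have $D_{in}(\tau,r^*)<\Delta(r^*)=0$. If $\tau'>\tau$, then $D_{in}(\tau',\rho(\tau))>D_{in}(\tau,\rho(\tau))=0$, so $\rho(\tau')>\rho(\tau)$ and $\delta$ decreases strictly. If $r<r^*$ is a tracking rate, then $\Delta(r)>0$. So for large $\tau$ we have $D_{in}(\tau,r)>0$, and hence $\rho(\tau)>r$. Since $r$ can be taken arbitrarily close to $r^*$, $\delta(\tau)\to0$.

(b) $\Rightarrow$ (a). Letting $\tau\to\infty$ gives $\Delta(r^*)\le0$. On the other hand $\Delta(\rho(\tau))>D_{in}(\tau,\rho(\tau))=0$ for large $\tau$, and $\rho(\tau)\to r^*$. So $\Delta(r^*)=0$, and by Lemma~\ref{lem:sign}, $\rho(\tau)$ is a tracking rate for large $\tau$.

(c) $\Leftrightarrow$ (d). By Proposition~\ref{prop:bracket},
\begin{align*}
\Delta(r)\ge0&\iff D_{out}(\tau,r)>0\text{ for all }\tau\ge\tau_0&&(0<r\le\widetilde r),\\
\Delta(r)<0&\iff D_{out}(\tau,r)<0\text{ for all large }\tau&&(r>0).
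\end{align*}
So the conditions on $D_{out}$ in (d) say that $\Delta\ge0$ on $(r^*-\delta_0,r^*]$ and $\Delta<0$ on $(r^*,r^*+\delta_0)$. By continuity of $\Delta$, this is (c).

If moreover the zero $r^*$ is isolated, then $\Delta>0$ just below $r^*$. These rates are tracking rates by Lemma~\ref{lem:sign}, so the tipping is visible.
\end{proof}

\begin{rmk}\label{rmk:readings}
(i) In~\cite{KL}, (a) and (b) assert that some $r^*$ exists, and $\delta(\tau)$ is not required to be maximal. That form follows too. Indeed, if $\Delta(r)\le0$ for some $r<\widetilde r$, in particular if there is any collision there or if $D_{in}(\tau,r)<0$ for all large $\tau$, then $\Delta$ has a least zero $r_1\in(\overline r,r]$. By Lemma~\ref{lem:sign}, $r_1$ satisfies (a), and hence (b). Moreover $r_c\le r_1$, so Theorem~\ref{thm:collision} gives $\ell(r_c)\in\{X^u_+,\beta\}$. Therefore $r_1$ is the \emph{first} rate-induced tipping exactly when $\ell(r_c)\ne\beta$, that is, unless tracking is first lost through the other end of the basin.

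(ii) The decay of the derivatives in~\eqref{eq:decay} served only to make $\delta(\tau)$ monotone. Without it, one can use in (b) the decreasing function $\inf_{\tau_0\le\sigma\le\tau}\delta(\sigma)$, which is positive because $\delta$ is lower semicontinuous.
\end{rmk}

\section{Examples: the corrections are needed}\label{sec:examples}

The first example satisfies (H0) of~\cite{KL}, and the other two satisfy all hypotheses of~\cite[Theorem 4.7]{KL}. We use the following consequence of~\eqref{eq:pullback} and comparison. A lower solution on $\R$ lies strictly below $x^r_-$ if it tends to $X^s_-$ at $-\infty$, and strictly above $x^r_+$ if it tends to $X^u_+$ at $+\infty$. For upper solutions the order is reversed.

\begin{exa}[Tipping without a repeller]
Let $\Lambda$ be smooth with $\Lambda'>0$, $\lambda_-=-1$, $\Lambda'(-\infty)=0$, and $\Lambda(t)=-4/(8+t)$ for $t\ge0$, so that $\lambda_+=0$. Choose $k$ with $k(\Lambda(0)-\Lambda(-1))\ge5$ and put
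\[
f(x,\lambda)=-\tanh(u)\tanh(1+\lambda u),\qquad u=x+k\lambda.
\]
The equilibria are $u=0$, which defines $X^s$, and $u=-1/\lambda$ for $\lambda\neq0$. All are hyperbolic, and $f_+$ has no unstable zero.

At $r=1$ we have $\dot u=f+k\Lambda'$. So $u=0$ is a lower solution, and $u>0$ along $x^1_-$. Since $|f|\le1$, it follows that $u(0)\ge4$. On the line $u=4+t/2=-2/\Lambda(t)$, $t\ge0$, one has $f\ge\tanh^2(1)>1/2$, so this line is a lower solution too. Hence $\ell(1)=\infty$. For the rate $r^*$ of Theorem~\ref{thm:collision}, either $r^*=\infty$ and tracking fails below $r^*$, or (i) holds and (iii) fails. So~\eqref{eq:noescape} cannot be dropped.
\end{exa}

\begin{exa}[Statement (d) fails for small $\tau$]
We use the quadratic model of~\cite{AWVC}, whose explicit connecting orbit is due to Perryman~\cite{Perryman}. Let $\Lambda=\tanh$ and $f=g(x-\frac43\lambda)$, where $g$ is smooth and bounded, equals $1-u^2$ for $|u|\le2$, and is negative for $|u|>1$. Then $X^s=\frac43\lambda+1$, $X^u=\frac43\lambda-1$ and $\ep<1$. The curve $w=\frac13\tanh(rt)$ joins $X^s_-$ to $X^u_+$, and
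\[
f\big(w,\Lambda(rt)\big)-\dot w=(1-r/3)\sech^2(rt).
\]
So $\Delta(r)$ has the sign of $3-r$, and for $\widetilde r>3$ statement (c) holds at $r^*=3$ and nowhere else. For $n=1$ we have $a^s_1(0)=-\frac23$ and $a^u_1(0)=\frac23$, whence $D_{out}(0,3)=2\ep-2<0$. By continuity $D_{out}(\tau,3)<0$ for small $\tau>0$. Thus (d), with ``all $\tau>0$'' in place of ``all $\tau\ge\tau_0$'', holds for no $r^*$.
\end{exa}

\begin{exa}[A collision that is not the first tipping]
Take a smooth function $\mu$, constant on each component of $\R\setminus[-T,T]$, with
\[
\mu'\le\tfrac12,\qquad\mu(1)=\mu(0)-8,\qquad\mu(T)>\mu(-T)+\pi.
\]
Let $\Lambda=\tanh$ and $f=-\sin(x-m(\lambda))$, where $m$ is smooth and $m\circ\Lambda=\mu$. Take $X^s=m$ and $X^u=m-\pi$. Then $u=x-\mu(rt)$ satisfies $\dot u=-\sin u-r\mu'(rt)$, and along $x^r_-$ we have $u=0$ for $t\le-T/r$.

For $r\le1$ the levels $u=-\pi/2$ and $u=3\pi/2$ are lower solutions. The first gives $\Delta>0$ on $(0,1]$. At $r=1$ we get $u(1)\ge-\pi/2-1+8>3\pi/2$, so $1$ is not a tracking rate. For large $r$ we have $u(T/r)\le2T/r-\mu(T)+\mu(-T)<-\pi$, so $\Delta(r)<0$. Hence, for large $\widetilde r$, (b) holds at the least zero of $\Delta$. Yet every collision of $x^r_-$ with $x^r_+$ occurs after tracking has first been lost. So (a) cannot be read as a first tipping without the proviso in Remark~\ref{rmk:readings}(i).
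\end{exa}

\subsection*{Advantages and limitations}
The series enter the proof only through~\eqref{eq:decay}. Their error bounds, which are of independent interest, are neither needed nor reproved here. By~\eqref{eq:bracket}, a single computation with $r\in[\overline r,\widetilde r]$ and $\tau\ge\tau_0$ can decide the order of the pullback solutions: $D_{in}(\tau,r)\ge0$ certifies $x^r_->x^r_+$, and $D_{out}(\tau,r)\le0$ certifies $x^r_-<x^r_+$. The argument depends throughout on the order of the real line, and we make no claim about systems of higher dimension.

\end{document}
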